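# The Gabor duality principle from one Plancherel identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality principle of Jakobsen and Lemvig says that a co-compact Gabor system on a second countable locally compact abelian group is a frame with bounds $A,B$ if and only if its adjoint system is a Riesz sequence with bounds $A,B$. We give a direct proof of about one page. The Plancherel theorem expresses one quadratic form in two ways: as a sum of frame forms and as an integral of Riesz forms. Both implications, with the exact bounds, follow from this identity. The proof uses no earlier result from Gabor analysis or frame theory, and it applies to every closed subgroup of the time-frequency plane.

## 1. Introduction

Let $G$ be a second countable locally compact abelian (LCA) group. Fix a Haar measure on $G$, and give $\widehat G$ the dual measure, that is, the one for which Plancherel's theorem holds. Write $T_xf(t)=f(t-x)$ and $E_\omega f(t)=\omega(t)f(t)$. The main theorem of [JL1] is the following.

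**Theorem 1 (duality principle, [JL1, Theorem 6.7]).** *Let $\Lambda\subset G$ and $\Gamma\subset\widehat G$ be closed co-compact subgroups, let $g\in L^2(G)$, and let $0<A\le B<\infty$. Then*

$$A\|f\|^2\le\int_\Lambda\int_\Gamma|\langle f,E_\gamma T_\lambda g\rangle|^2\,d\gamma\,d\lambda\le B\|f\|^2\qquad\text{for all } f\in L^2(G)$$

*if and only if, for all finitely supported $c:\Gamma^\perp\times\Lambda^\perp\to\mathbb C$,*

$$A\|c\|_{\ell^2}^2\le\Big\|\sum_{\alpha\in\Gamma^\perp,\ \beta\in\Lambda^\perp}c(\alpha,\beta)E_\beta T_\alpha g\Big\|^2\le B\|c\|_{\ell^2}^2 .$$

The measures are those of [JL1]. The discrete annihilators $\Gamma^\perp$ and $\Lambda^\perp$ carry counting measure. The quotients $G/\Gamma^\perp$ and $\widehat G/\Lambda^\perp$ carry the measures given by Weil's formula, and their dual groups $\Gamma$ and $\Lambda$ carry the dual measures. For example, if $\Lambda=a\mathbb Z$ and $\Gamma=b\mathbb Z$ in $\mathbb R$, then $d\gamma\,d\lambda$ is $ab$ times counting measure.

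### Earlier proofs

For Euclidean product lattices the theorem is due independently to Daubechies, Landau and Landau [DLL], Janssen [J], and Ron and Shen [RS]. It was foreshadowed by Rieffel [R] and by Wexler and Raz [WR]. The approach of [DLL, J] rests on the fundamental identity of Gabor analysis, and that of [RS] on the fiberization theory of shift-invariant systems. General lattices are treated in [FK, FZ]. The later proofs most relevant here are these.

- **Jakobsen and Lemvig [JL1]** first prove that the system and its adjoint have the same Bessel bounds. This uses fiberization and a separate argument for each direction. They then derive the Wexler–Raz relations from a characterization of dual frames proved in another paper. Finally they combine these results with the canonical dual frame, the dual Riesz sequence, and a biorthogonality criterion for Riesz sequences.

- **Jakobsen and Lemvig [JL2]** treat all closed subgroups of $G\times\widehat G$, replacing fiberization by the short-time Fourier transform and Feichtinger's algebra. The principle is again deduced from Bessel duality, the Wexler–Raz relations and general frame theory. Jakobsen and Luef [JLu] extend it to several windows.

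- **Gröchenig and Koppensteiner [GK]** give the most streamlined account I know, for lattices in $\mathbb R^{2d}$. They prove the fundamental identity by Poisson summation, and Bessel duality with an auxiliary Schwartz window. Four implications involving dual windows then give the equivalence. That argument does not track the exact bounds, which they address separately, following Janssen.

There are also operator-algebraic treatments [DHL, AJL], including a recent one of Bessel duality by Enstad and Luef [EL].

### What is new

The contribution is the proof. We test the frame inequality on Hilbert–Schmidt operators instead of vectors. For the operators $\int\eta(z)\pi(z)\,dz$, where $\pi(z)$ is a time-frequency shift, a two-line computation turns the frame integral into an integral of Riesz forms. This is identity (6) below.

None of the intermediate results listed above is needed. We do not construct a dual window, invert an operator, or establish a Bessel bound in advance. The window is an arbitrary $L^2$ function throughout, and it is never approximated. The inputs are Pontryagin duality, Weil's formula, Plancherel's theorem, and the description of Hilbert–Schmidt operators by $L^2$ kernels. Section 4 shows that Bessel duality, the Janssen representation and the Wexler–Raz relations follow from the same computation.

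The ingredients are classical. Formula (4) is the unitarity of the spreading representation. The fact that conjugation by a time-frequency shift modulates the spreading function is central in Werner [W] and Feichtinger–Kozek [FK]. Sums $\sum_\lambda\|K\pi(\lambda)g\|^2$ with $K$ Hilbert–Schmidt occur in Skrettingland's Gabor g-frames [S], where $K$ is the fixed window; here $g$ is fixed and $K$ is the test object. Localizing with periodic multipliers is a standard device for shift-invariant systems. To my knowledge, the derivation of the duality principle from (6) is new.

## 2. Setting and general statement

Put $H=L^2(G)$, and fix an orthonormal basis $(e_n)$ of this separable space. Put $P=G\times\widehat G$, written additively and with the product measure. For $z=(x,\omega)\in P$ let $\pi(z)=E_\omega T_x$. These operators are unitary, and $z\mapsto\pi(z)f$ is continuous for each $f\in H$. For $w=(y,\chi)$, direct calculation gives

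$$\pi(z)\pi(w)=\kappa(z,w)\,\pi(z+w),\qquad \pi(w)^*\pi(z)\pi(w)=\sigma(z,w)\,\pi(z),\tag{1}$$

where $\kappa(z,w)=\overline{\chi(x)}$ and $\sigma(z,w)=\omega(y)\overline{\chi(x)}$.

Let $\Delta\subset P$ be a closed subgroup. Define its adjoint subgroup and the corresponding quotient by

$$\Delta^\circ=\{\mu\in P:\sigma(\mu,\lambda)=1\text{ for all }\lambda\in\Delta\},\qquad X=P/\Delta^\circ .$$

We identify functions on $X$ with $\Delta^\circ$-periodic functions on $P$. Fix a Haar measure on $\Delta^\circ$, taking counting measure when $\Delta^\circ$ is discrete. We use two textbook facts [F, Chapters 2 and 4], which also fix the measures on $X$ and $\Delta$.

**Weil's formula.** If $\Phi$ is continuous and compactly supported on $P$, then its periodization is continuous and compactly supported on $X$. For a suitably normalized Haar measure $d\dot z$ on $X$,

$$\int_P\Phi(z)\,dz=\int_X\int_{\Delta^\circ}\Phi(z+\mu)\,d\mu\,d\dot z.\tag{2}$$

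**Plancherel's theorem on $X$.** By Pontryagin duality, $\sigma$ identifies $P$ with its own dual group, and $\Delta$ with the dual group of $X$. Give $\Delta$ the measure dual to $d\dot z$. For $F$ continuous and compactly supported on $X$,

$$\int_\Delta\Big\|\int_X\sigma(z,\lambda)F(z)\,d\dot z\Big\|^2d\lambda=\int_X\|F(z)\|^2\,d\dot z.\tag{3}$$

Both facts hold for $H$-valued functions. For the formulas, apply the scalar versions to each coordinate $\langle\,\cdot\,,e_n\rangle$, and in (3) sum over $n$. Continuity of the periodization follows from dominated convergence.

**Theorem 2.** *Let $\Delta\subset P$ be a closed subgroup, let $g\in H$, and let $0\le A\le B<\infty$. The following are equivalent:*

$$A\|f\|^2\le\int_\Delta|\langle f,\pi(\lambda)g\rangle|^2\,d\lambda\le B\|f\|^2\qquad\text{for all } f\in H;\tag{F}$$

$$A\|c\|_2^2\le\Big\|\int_{\Delta^\circ}c(\mu)\pi(\mu)g\,d\mu\Big\|^2\le B\|c\|_2^2\qquad\text{for all } c\in C_c(\Delta^\circ).\tag{R}$$

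Theorem 1 is the case $\Delta=\Lambda\times\Gamma$. Indeed, $\Delta^\circ=\Gamma^\perp\times\Lambda^\perp$ is then discrete, so the integral in (R) is the finite sum in Theorem 1. Also $X=G/\Gamma^\perp\times\widehat G/\Lambda^\perp$ with the product measure, so the measure on $\Delta$ is the measure $d\lambda\,d\gamma$ of Theorem 1.

The additional cases of Theorem 2 are known in substance from [JL2]. We include them because they require no change in the argument.

## 3. Proof of Theorem 2

Let $\mathrm{HS}$ be the space of Hilbert–Schmidt operators on $H$. These are the integral operators $K$ with kernel $k\in L^2(G\times G)$, and $\|K\|_{\mathrm{HS}}^2=\|k\|_2^2=\sum_n\|K^*e_n\|^2$.

### Step 1. The identity

For $\eta\in C_c(P)$ define an operator on $H$ and a function in $C_c(X;H)$ by

$$K_\eta f=\int_P\eta(z)\pi(z)f\,dz,\qquad F_\eta(z)=\int_{\Delta^\circ}\eta(z+\mu)\,\pi(z+\mu)g\,d\mu .$$

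The operator $K_\eta$ has kernel $k(t,y)=\int_{\widehat G}\eta(t-y,\omega)\,\omega(t)\,d\omega$. So $k$ is obtained from $\eta$ by the inverse Fourier transform in the second variable, followed by the measure-preserving substitution $(t,y)\mapsto(t-y,t)$. Both operations are unitary on $L^2$. Since $C_c(P)$ is dense in $L^2(P)$,

$$\|K_\eta\|_{\mathrm{HS}}=\|\eta\|_2,\quad\text{and the operators }K_\eta\text{ are dense in }\mathrm{HS}.\tag{4}$$

For $\lambda\in\Delta$ the function $\sigma(\cdot,\lambda)$ is $\Delta^\circ$-periodic. Hence (1) and (2) give

$$\pi(\lambda)^*K_\eta\pi(\lambda)g=\int_P\sigma(z,\lambda)\,\eta(z)\pi(z)g\,dz=\int_X\sigma(z,\lambda)F_\eta(z)\,d\dot z.\tag{5}$$

Since $\pi(\lambda)$ is unitary, (3) yields

$$\boxed{\ \int_\Delta\|K_\eta\pi(\lambda)g\|^2\,d\lambda=\int_X\|F_\eta(z)\|^2\,d\dot z\ }\tag{6}$$

Call this common value $Q(\eta)$. We show that each of (F) and (R) is equivalent to

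$$A\|\eta\|_2^2\le Q(\eta)\le B\|\eta\|_2^2\qquad\text{for all }\eta\in C_c(P).\tag{Q}$$

### Step 2. The left side of (6) gives (F) ⇔ (Q)

For $K\in\mathrm{HS}$ define $p(K)\in[0,\infty]$ by

$$p(K)^2=\int_\Delta\|K\pi(\lambda)g\|^2\,d\lambda=\sum_n\int_\Delta|\langle K^*e_n,\pi(\lambda)g\rangle|^2\,d\lambda .$$

Assume (F). Applying it to each vector $K^*e_n$ and summing gives

$$A\|K\|_{\mathrm{HS}}^2\le p(K)^2\le B\|K\|_{\mathrm{HS}}^2.\tag{7}$$

For $K=K_\eta$ this is (Q), by (4).

Conversely, assume (Q). By (4), the inequalities (7) hold on a dense subspace of $\mathrm{HS}$. If $K_j\to K$ in $\mathrm{HS}$, then $K_j\pi(\lambda)g\to K\pi(\lambda)g$ for every $\lambda$. So Fatou's lemma extends the upper bound to all of $\mathrm{HS}$. Thus $p$ is a continuous seminorm, and the lower bound extends too. For $K=\langle\,\cdot\,,f\rangle e_1$, the inequalities (7) are (F).

### Step 3. The right side of (6) gives (R) ⇔ (Q)

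Put $N_\eta(z)=\int_{\Delta^\circ}|\eta(z+\mu)|^2\,d\mu$. By (2), $\int_XN_\eta\,d\dot z=\|\eta\|_2^2$.

Assume (R). By (1),

$$F_\eta(z)=\pi(z)\int_{\Delta^\circ}c_z(\mu)\pi(\mu)g\,d\mu,\qquad\text{where } c_z(\mu)=\overline{\kappa(z,\mu)}\,\eta(z+\mu).$$

Here $c_z\in C_c(\Delta^\circ)$ and $\|c_z\|_2^2=N_\eta(z)$. Therefore

$$A\,N_\eta(z)\le\|F_\eta(z)\|^2\le B\,N_\eta(z)\qquad\text{for all } z.\tag{8}$$

Integrating over $X$ gives (Q).

Conversely, assume (Q). For $\varphi\in C_c(X)$ we have $\varphi\eta\in C_c(P)$, $F_{\varphi\eta}=\varphi F_\eta$ and $N_{\varphi\eta}=|\varphi|^2N_\eta$. So (Q), applied to $\varphi\eta$, reads

$$A\int_X|\varphi|^2N_\eta\,d\dot z\le\int_X|\varphi|^2\|F_\eta\|^2\,d\dot z\le B\int_X|\varphi|^2N_\eta\,d\dot z .$$

Since $\varphi$ is arbitrary and $N_\eta$ and $F_\eta$ are continuous, (8) holds at every point. At $z=0$ it is (R) for $c=\eta|_{\Delta^\circ}$. Every $c\in C_c(\Delta^\circ)$ is such a restriction, by Tietze's theorem and a cutoff. (In the setting of Theorem 1, a finite sum of bump functions suffices.) ∎

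This completes the proof of Theorems 1 and 2.

## 4. The usual intermediate results as consequences

Nothing in this section is needed for the duality principle. It recovers the known results on which earlier proofs were built.

**Corollary 3** ([JL1, Proposition 6.4], [JL2]). *Let $\Delta\subset P$ be a closed subgroup and let $g\in H$.*

1. *The system $\{\pi(\lambda)g\}_{\lambda\in\Delta}$ has Bessel bound $B$ if and only if $\{\pi(\mu)g\}_{\mu\in\Delta^\circ}$ does.*
2. *If $\{\pi(\lambda)g\}_{\lambda\in\Delta}$ is a frame for $H$, then $\Delta$ is co-compact.*

*Proof.* For the first claim take $A=0$. Then (F) is the Bessel inequality on $\Delta$. Condition (R) says that

$$\Big|\int_{\Delta^\circ}c(\mu)\langle\pi(\mu)g,f\rangle\,d\mu\Big|\le\sqrt B\,\|c\|_2\|f\|\qquad\text{for all }c\in C_c(\Delta^\circ),\ f\in H.$$

Taking the supremum over $c$ with $\|c\|_2\le1$ shows that this is the Bessel inequality on $\Delta^\circ$.

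For the second claim, let $V$ be an open neighbourhood of $0$ in $\Delta^\circ$, of measure $|V|$, and take $0\ne c\in C_c(V)$. By (R) and Cauchy–Schwarz,

$$A\|c\|_2^2\le\|g\|^2\|c\|_1^2\le\|g\|^2\,|V|\,\|c\|_2^2 .$$

So $|V|\ge A/\|g\|^2>0$ for every such $V$. By outer regularity, $\{0\}$ has positive Haar measure. Hence $\Delta^\circ$ is discrete, and its dual group $P/\Delta$ is compact. ∎

**Corollary 4** (Janssen representation and Wexler–Raz relations; [JL1, Theorems 5.7 and 6.5], [JL2]). *Let $\Delta$ be closed and co-compact, and let $g,h\in H$ generate Bessel systems over $\Delta$. Define a bounded operator $S$ and numbers $a_\mu$, $\mu\in\Delta^\circ$, by*

$$\langle Sf_1,f_2\rangle=\int_\Delta\langle f_1,\pi(\lambda)g\rangle\langle\pi(\lambda)h,f_2\rangle\,d\lambda,\qquad a_\mu=\langle h,\pi(\mu)g\rangle .$$

1. *If $\sum_\mu|a_\mu|<\infty$, then $S=\sum_\mu a_\mu\pi(\mu)$.*
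2. *$S=I$ if and only if $a_\mu=\delta_{\mu,0}$ for all $\mu\in\Delta^\circ$.*

*Proof.* Let $\eta,\xi\in C_c(P)$, and indicate the window in $F_\eta$ by a superscript. Define $\eta_\mu$ by $\eta_\mu(z+\mu)=\kappa(z,\mu)\eta(z)$, so that $K_\eta\pi(\mu)=K_{\eta_\mu}$ by (1). Then

$$\begin{aligned}
\langle K_\eta S,K_\xi\rangle_{\mathrm{HS}}
&=\sum_n\langle SK_\xi^*e_n,K_\eta^*e_n\rangle
=\int_\Delta\langle K_\eta\pi(\lambda)h,K_\xi\pi(\lambda)g\rangle\,d\lambda\\
&=\int_X\langle F^h_\eta,F^g_\xi\rangle\,d\dot z
=\sum_\mu\int_P\eta(z)\overline{\xi(z+\mu)}\,\langle\pi(z)h,\pi(z+\mu)g\rangle\,dz\\
&=\sum_\mu a_\mu\langle\eta_\mu,\xi\rangle
=\sum_\mu a_\mu\langle K_\eta\pi(\mu),K_\xi\rangle_{\mathrm{HS}} .
\end{aligned}\tag{9}$$

In the first line, the Bessel bounds and Cauchy–Schwarz justify the interchange of sum and integral. The second line uses (5), the polarized form of (3), and (2). The third uses (1) and (4). The sums over $\mu$ have finitely many nonzero terms, because $\eta$ and $\xi$ have compact support.

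If $\sum|a_\mu|<\infty$, put $T=\sum a_\mu\pi(\mu)$. By (9) and density, $K(S-T)=0$ for every $K\in\mathrm{HS}$, so $S=T$. This proves the first claim and the "if" part of the second.

Finally, suppose $S=I$. Choose $\eta$ with $\|\eta\|_2=1$ and with support so small that its $\Delta^\circ$-translates are disjoint. The functions $\eta_\mu$ are then orthonormal, and $\eta_0=\eta$. Taking $\xi=\eta_\nu$ in (9) gives $\delta_{\nu,0}=a_\nu$. ∎
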